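\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ca}{\mathsf C}
\newcommand{\Ma}{\mathsf M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title{M-deformations of plane maps via arcs of polynomials}
\author{Claude}
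\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finitely determined real map germ from the plane to the plane, of corank one and multiplicity at most five, has an M-deformation: a stabilization in which all cusps and double folds are real. In every multiplicity at least six there are corank one germs that have none. This determines how far the theorem of Rieger and Ruas on simple germs extends in these dimensions. We regard a germ as an arc in a space of polynomials. Existence rests on explicit arcs of quintics that meet the caustic and the Maxwell set only at real points and that sweep out a dense set. The obstruction comes from a plane tree that differs from its mirror image.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The M-deformation problem}

Let $f:(\R^2,0)\to(\R^2,0)$ be a finitely determined real analytic map germ. A stable perturbation of its complexification has finitely many cusps and double folds, the latter being the nodes of the curve of critical values. Their numbers depend only on $f$. A real analytic deformation $(f_t)$ is an \emph{M-deformation} if, for all small $t>0$, the complexification of $f_t$ is stable, all its cusps are real, and both source points of each double fold are real. The problem is to decide whether such a deformation exists, that is, whether the two complex invariants can be counted in a single real picture.

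We consider germs of corank one. The \emph{multiplicity} of $f=(f_1,f_2)$ is $m=\dim_\R\R\{x,y\}/(f_1,f_2)$. In suitable coordinates,
\begin{equation}\label{eq:normal}
f(x,y)=\bigl(x,\;y^m+a_2(x)y^{m-2}+\dots+a_{m-1}(x)y\bigr),\qquad a_j(0)=0.
\end{equation}

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item Every finitely determined real analytic germ $(\R^2,0)\to(\R^2,0)$ of corank one and multiplicity $m\le5$ has an M-deformation.
\item For every $m\ge6$ there is a finitely determined polynomial germ of corank one and multiplicity $m$ that has no M-deformation. More precisely, there are real numbers $p_2,\dots,p_{m-1}$ such that finitely determined germs \eqref{eq:normal} with $a_j=p_jx^j+O(x^{j+1})$ exist, and none of them has an M-deformation.
\end{enumerate}
\end{maintheorem}

Part (1) has no restriction on codimension or modality. An explicit germ as in part (2) is
\begin{equation}\label{eq:example}
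f(x,y)=\Bigl(x,\;x^6y+6\int_0^y(s-x)\bigl[(s^2+87x^2)^2+12x^2(s-5x)^2\bigr]\,ds\Bigr).
\end{equation}

\subsection*{Historical account}

The model for the problem is the theorem of A'Campo \cite{AC} and Gusein-Zade \cite{GZ}: a parametrized real plane curve germ can be perturbed so that all its complex double points become real crossings. For curves given by an equation, which may have nonreal branches, real morsifications were constructed in many cases by Leviant and Shustin \cite{LS} and in general by Portilla Cuadrado \cite{PC}. Thus there is no obstruction for maps $\R\to\R^2$ or for functions $\R^2\to\R$.

For maps from the plane to the plane, the numbers of cusps and double folds were studied by Rieger \cite{Ri} and by Gaffney and Mond \cite{GM}. Rieger and Ruas \cite{RR} proved that all $\mathcal A$-simple germs $\R^n\to\R^p$, $n\ge p$, of minimal corank have M-deformations. With Wik Atique they proved the same for simple corank one germs $\R^n\to\R^{n+1}$ with $n\neq4$ \cite{RRW1}, and for all germs of minimal corank and $\mathcal A_e$-codimension one \cite{RRW2}. The relation with good real perturbations is discussed by Breva Ribes and Gim\'enez Conejero \cite{BG}.

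These results leave open the germs with moduli. As far as we know, no corank one germ from the plane to the plane was known to lack an M-deformation, and existence was not known for all germs of multiplicity five. The simple corank one germs in Rieger's list \cite{Ri} have multiplicity at most five, so Theorem~A contains the case $n=p=2$ of \cite{RR}.

Three ideas are taken from earlier work. The induction by successive splittings is in the spirit of A'Campo's translations \cite{AC}. In Lemma~\ref{lem:symmetric} we use the trace map of Portilla Cuadrado \cite[Section~3]{PC}, which adds a germ to its conjugate on the smoothing of a node. Finally, we use the correspondence between polynomials with two critical values and plane trees \cite{LZ}. The degeneration of polynomials with three critical values to such trees has been studied by Kochetkov \cite{Ko}.

\subsection*{Arcs of polynomials and a sketch of the proof}

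The germ \eqref{eq:normal} is an arc $\gamma=(a_2,\dots,a_{m-1})$ in a space of polynomials in $y$. Cusps and double folds correspond to its intersections with the caustic and with the Maxwell set. We have to perturb the arc, with these two hypersurfaces fixed, so that all intersections occur at real parameters and involve only real critical points.

For $m\le5$ we argue by induction on the intersection number. The main case is an arc of quintics with a generic initial direction. Here we need an arc of low degree through a prescribed real point, all of whose twelve intersections have the required form. We exhibit three families of limits of such arcs and show that, together with vertical lines, they cover a dense subset of $\R^3$.

For $m\ge6$ we choose an initial direction $P$ with three critical values, two of which are each shared by several critical points, not all real. An M-deformation cannot undo these coincidences to leading order. After rescaling, it produces a nonconstant real rational curve in a Hurwitz curve, and this rational curve can degenerate only at real parameters. However, one boundary point of the Hurwitz curve is the tree with three legs of lengths $1$, $2$ and $m-3$. For $m\ge6$ this tree differs from its mirror image, so it cannot be reached at a real parameter.

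\subsection*{Organization of the paper}

Section~\ref{sec:conv} translates the problem into the language of arcs. Section~\ref{sec:split} sets up the induction and treats $m\le4$. The arcs of quintics are constructed in Section~\ref{sec:perfect}. Part (1) of Theorem~A is proved in Section~\ref{sec:five} and part (2) in Section~\ref{sec:six}, which depends only on Section~\ref{sec:conv}. Section~\ref{sec:example} works out the germ \eqref{eq:example}.

\section{Conventions and notation}\label{sec:conv}

Let $\V\simeq\C^{m-2}$ be the space of polynomials $P=y^m+p_2y^{m-2}+\dots+p_{m-1}y$, considered up to additive constants. We give $p_j$ the weight $j$ and write
\[
\lambda\cdot P=\lambda^mP(y/\lambda)=(\lambda^2p_2,\dots,\lambda^{m-1}p_{m-1}).
\]
A dot between a scalar and a point or an arc always denotes this weighted action.

The \textbf{caustic} consists of the polynomials with a multiple critical point. The \textbf{Maxwell set} is the closure of the set of polynomials that take the same value at two distinct critical points. Their union is denoted by $\Sigma$, and $\Delta$ is a reduced real weighted homogeneous equation of $\Sigma$.

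An \textbf{arc} is a holomorphic map $\gamma$ to $\V$, defined near a closed disk $\D$ centered on $\R$ and real on $\R$. Its \textbf{events} are the zeros of $\Delta\circ\gamma$. We always assume that there are finitely many and that none lies on $\partial\D$. For a germ of an arc we put $I(\gamma)=\ord(\Delta\circ\gamma)$, and we choose $\D$ so that no point other than its center is an event. By Rouch\'e's theorem, an arc uniformly close to $\gamma$ has $I(\gamma)$ events, counted with multiplicity.

\begin{definition}
A real polynomial is \textbf{visible} if each of its nonreal critical points is simple and shares its critical value with no other critical point. An event $x$ of $\gamma$ is \textbf{visible} if $x$ is real and $\gamma(x)$ is visible. An arc is \textbf{admissible} if all its events are visible. It is an \textbf{M-arc} if in addition they are simple. A germ is \textbf{resolvable} if, on some disk as above, it is a uniform limit of M-arcs.
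\end{definition}

Visibility is preserved by the action of $\R^*$. A simple visible event stays simple and visible under small perturbations of the arc.

We use the following standard facts; see \cite{AGV,MN}. Since $\V$ is a versal deformation of $y^m$ up to constants, every deformation of \eqref{eq:normal} is equivalent to one obtained by deforming the arc $\gamma=(a_2,\dots,a_{m-1})$. The complex map is stable exactly when all events are simple. In that case each event on the caustic gives one cusp, and each event on the Maxwell set gives one double fold. The source points involved are real exactly when the event is visible. By the Mather--Gaffney criterion, $f$ is finitely determined exactly when $I(\gamma)<\infty$.

\begin{lemma}\label{lem:glue}
Let $\gamma$ be an admissible arc on $\D$ with $I$ events, counted with multiplicity. Suppose that its germ at each event is resolvable. Then there are real polynomial maps $\eps_n\to0$ of degree less than $2I$ such that $\gamma+\eps_n$ is an M-arc on $\D$.
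\end{lemma}

\begin{proof}
Let $x_k$ be the events and $I_k$ their multiplicities. On a small disk around $x_k$, choose M-arcs $\gamma+\eps_{k,n}$ with $\eps_{k,n}\to0$. Let $w_{k,n}$ be the monic polynomial whose roots are their events, so that $w_{k,n}\to(x-x_k)^{I_k}$. There is a unique polynomial map $\eps_n$ of degree less than $2I$ with
\[
\eps_n\equiv\eps_{k,n}\pmod{w_{k,n}^2}\qquad\text{for all }k,
\]
and it is real. The remainder of $\eps_{k,n}$ modulo $w_{k,n}^2$ tends to zero. The linear systems that determine $\eps_n$ converge to a system that is invertible by the Chinese remainder theorem. Hence $\eps_n\to0$. At the roots of $w_{k,n}$, the arcs $\gamma+\eps_n$ and $\gamma+\eps_{k,n}$ have the same $1$-jets. So $\gamma+\eps_n$ has $I$ simple visible events, and by Rouch\'e's theorem it has no others.
\end{proof}

\begin{corollary}\label{cor:dict}
A finitely determined germ \eqref{eq:normal} has an M-deformation if and only if its arc is resolvable.
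\end{corollary}

\begin{proof}
An M-deformation gives M-arcs converging to $\gamma$. Conversely, the real polynomial maps $\eps$ of degree less than $2I(\gamma)$ for which $\gamma+\eps$ is an M-arc form a subanalytic set near $0$. By Lemma~\ref{lem:glue}, its closure contains $0$. The curve selection lemma gives an analytic family $\eps_t$ with $\eps_0=0$ that lies in this set for $t>0$.
\end{proof}

\section{Splittings and the case of multiplicity at most four}\label{sec:split}

\subsection*{Splittings}

We say that a germ \textbf{splits} if it is a uniform limit of admissible arcs, each with at least two distinct events. These events have multiplicity less than $I(\gamma)$. By Lemma~\ref{lem:glue}, a germ that splits is resolvable as soon as all admissible germs with smaller $I$ are resolvable.

Let $\gamma$ be a germ at $x=0$ with $\gamma(0)=0$. Its \textbf{weighted order} is $\nu=\min_j(\ord a_j)/j$. Its \textbf{initial part} $\gamma_0$ consists of the terms of degree $j\nu$ in the coordinates $a_j$. We use two operations.

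First, if $\nu\ge1$, then $\gamma=x\cdot\gamma_1$ with $\gamma_1$ holomorphic. The only events of
\begin{equation}\label{eq:translate}
\gamma_t(x)=(x-t)\cdot\gamma_1(x)
\end{equation}
are $t$ and possibly $0$. Hence $\gamma$ splits whenever $\gamma_1(0)$ is a visible point of $\Sigma$. This includes the case $\nu>1$.

Second, let $\eps$ be a real polynomial map whose coordinate of weight $j$ has degree less than $j\nu$. We call $\gamma_0+\eps$ a \textbf{model} for $\gamma$. As $t\to0^+$,
\begin{equation}\label{eq:model}
\gamma_t(x):=\gamma(x)+t^\nu\cdot\eps(x/t)\longrightarrow\gamma(x),
\qquad
t^{-\nu}\cdot\gamma_t(tX)\longrightarrow(\gamma_0+\eps)(X).
\end{equation}
So every simple visible event of the model gives one of $\gamma_t$. If $\gamma_0$ is not contained in $\Sigma$, the model has exactly $I(\gamma)$ events in $\C$.

\subsection*{Arcs in a plane}

Give the coordinates $(\alpha,\beta)$ of $\C^2$ the weights $(2,3)$, and let
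\[
\Theta=\{\alpha\beta(\beta^2-\alpha^3)=0\}.
\]
Declare every real point visible, except those with $\beta=0$ and $\alpha<0$. The definitions above and Lemma~\ref{lem:glue} apply without change to $\Theta$.

\begin{lemma}\label{lem:plane}
Every admissible germ of an arc in $(\C^2,\Theta)$ is resolvable.
\end{lemma}

\begin{proof}
Away from the origin $\Theta$ is smooth, and it suffices to replace a power of $x$ in the transverse coordinate by a polynomial with simple real roots. It remains to split a germ through the origin. Let $i=\ord\alpha$ and $j=\ord\beta$, and let $t>0$ be small.

If $j=1$, take $\beta=x$. Replace the factor $x^i$ of $\alpha$ by a nearby polynomial with simple real roots, in such a way that $\alpha(0)>0$. Then $\beta^2-\alpha^3$ is negative at $0$, so its two zeros are real.

If $i=1$ and $j\ge2$, take $\alpha=x$ and multiply $\beta$ by $(x-t)/x$. The events $0$ and $t$ are visible. Two of the three zeros of $\beta^2-\alpha^3$ stay at $0$, so the third is real.

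If $i\ge2$ and $j=2$, multiply $\alpha$ and $\beta$ by $(x-t)/x$. If $i=2$ and $j\ge4$, multiply $\alpha$ by $(x-t)/x$ and $\beta$ by the square of this factor. In both cases the only events are $0$ and $t$, and both are mapped to the origin.

In all other cases $\gamma=x\cdot\gamma_1$ with $P=\gamma_1(0)$ visible. If $P\in\Theta$, use \eqref{eq:translate}. Otherwise let $\delta(\xi)$, with $\delta(0)=P$, parametrize the line through $P$ and $(e,0)$ for a small $e>0$. It has five simple visible events: one on each axis and three on the cusp. Use the model $X\cdot\delta(1/X)$. The coordinates of $\gamma_t$ vanish at $0$ to orders at least $(1,2)$, which accounts for the other six of the eleven events.
\end{proof}

\begin{corollary}\label{cor:low}
If $m\le4$, every germ through the origin is resolvable. If $m=5$, every admissible germ through a point $P\ne0$ is resolvable.
\end{corollary}

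\begin{proof}
The cases $m\le3$ are immediate. For $m=4$ write $P'=4(y^3-3\alpha y+2\beta)$. The caustic is $\beta^2=\alpha^3$, the Maxwell set is $\beta=0$, and the two notions of visibility agree.

Let $m=5$ and $0\ne P\in\Sigma$. The critical points and values of $P$ can be deformed independently, because $\C[y]/(P')$ is the sum of the local algebras. There are three possibilities for a visible $P$. The germ $(\Sigma,P)$ may consist of one smooth real sheet or of two transverse ones. The polynomial $P$ may have a triple critical point, and then $\Sigma$ is given by $\beta(\beta^2-\alpha^3)=0$ as for $m=4$. Or a double and a simple critical point may have the same value, and then $\Sigma$ is given by $\alpha(\beta^2-\alpha^3)=0$, with all real points visible.

In every case $\Sigma$ is locally the preimage of some components of $\Theta$ under a real submersion, and real points over visible points are visible. Adding small terms of high order, we may assume that the projected arc is not contained in $\Theta$. Now apply Lemma~\ref{lem:plane} and Lemma~\ref{lem:glue}.
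\end{proof}

\section{Perfect arcs of quintics}\label{sec:perfect}

\subsection*{Coordinates}

In this section and the next, $m=5$. We use coordinates $(a,b,c)$ of weights $(2,3,4)$, defined by
\[
\tfrac15P'(y)=y^4-9ay^2+4by+12a^2-\tfrac34c.
\]
A point $u$ is a multiple root of $P'$ exactly when
\begin{equation}\label{eq:caustic}
2b=9au-2u^3,\qquad c=25a^2-(2u^2-3a)^2.
\end{equation}
For a polynomial $K$ of degree at most three,
\begin{equation}\label{eq:integral}
\int_{u-d}^{u+d}\bigl((y-u)^2-d^2\bigr)K(y)\,dy=-\tfrac43d^3\Bigl(K(u)+\tfrac1{10}d^2K''(u)\Bigr).
\end{equation}
So the Maxwell set is given by $P'=5((y-u)^2-D)((y+u)^2-E)$ with $E=4u^2+D/5$, the two critical points with equal values being $u\pm\sqrt D$. In coordinates,
\begin{equation}\label{eq:maxwell}
b=4u^3-3au,\qquad c=(4u^2-a)^2,\qquad D=\tfrac52(3a-2u^2).
\end{equation}
We call a solution of \eqref{eq:maxwell} \textbf{positive} if $u$ is real and $D>0$. Then $E>0$ as well, so all critical points are real. Eliminating $u$, we get $\Delta=\Ma\Ca$, of weight $24$, where
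\[
\Ma=(4b^2-4a^3+3ac)^2-c^3,\qquad
\Ca=(8b^2+117a^3-9ac)^2-(25a^2-c)^3.
\]
The polynomial $\Ca$ is a negative multiple of the discriminant of $P'$. On the plane $b=0$,
\begin{equation}\label{eq:bzero}
\Ma=-(c-a^2)(c-4a^2)^2,\qquad \Ca=(c-16a^2)(c+11a^2)^2.
\end{equation}

\begin{lemma}\label{lem:visible}
\leavevmode
\begin{enumerate}
\item If all roots of $P'$ are real and at most double, every real quintic near $P$ is visible.
\item If a real quintic with $b\ne0$ is not visible, it satisfies \eqref{eq:maxwell} with $u\in\R^*$ and $D<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conjugate pair of critical points close to a real double one has nonreal critical values. Two double critical points of a quintic cannot have the same value. This proves (1).

A multiple nonreal critical point makes $P'$ a square, and then $b=0$. Three distinct critical points of a quintic cannot have the same value, so a nonreal one cannot share its value with a real one. If two nonreal and nonconjugate critical points share a value, so do the other two. Then \eqref{eq:maxwell} holds for both $u$ and $-u$, and $b=0$. The only case left is that of a conjugate pair with equal values, which gives (2).
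\end{proof}

\begin{remark}\label{rem:generic}
A generic small real translate of a polynomial arc avoids $\operatorname{Sing}\Sigma$ and is transverse to $\Sigma$. The parametrizations \eqref{eq:caustic} and \eqref{eq:maxwell} are injective over the smooth part of $\Sigma$. Therefore distinct nondegenerate real solutions of \eqref{eq:caustic}, and distinct nondegenerate positive solutions of \eqref{eq:maxwell}, along an arc give distinct simple visible events of such a translate.
\end{remark}

\begin{lemma}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item For generic real $(a_0,b_0)$ with $b_0^2<a_0^3$, the line $\xi\mapsto(a_0,b_0,\xi)$ has six events, all simple and visible.
\item There is a real line $\xi\mapsto(a_0,\xi,c_0+c_1\xi)$ with eight events, all simple and visible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b_0^2<a_0^3$, the cubic equations for $u$ in \eqref{eq:caustic} and \eqref{eq:maxwell} have three simple real roots each, and those of the second satisfy $u^2<a_0$. This gives (1).

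For (2), take $a=1$ and $c=\kappa(b+1)$ with $\kappa=267/50$. Equations \eqref{eq:caustic} become
\[
(u+2)\bigl(4u^3-(8+\kappa)u^2+(4+2\kappa)u+\tfrac\kappa2-8\bigr)=0.
\]
At $u=0,1,\frac65,2$ the cubic takes the values $-5.33$, $0.01$, $-0.0116$, $2.67$. So there are four simple real solutions. Equations \eqref{eq:maxwell} become
\[
(2u-1)^2\bigl(\kappa(u+1)-(2u+1)^2\bigr)=0.
\]
The second factor is positive at $\frac12$ and negative at $\pm\sqrt{3/2}$. Subtracting a small positive constant from $c$ therefore gives four simple solutions with $D>0$. Conclude by Remark~\ref{rem:generic}.
\end{proof}

\subsection*{Perfect arcs}

Consider the real polynomial arcs
\[
\delta(\xi)=(a_0+a_1\xi,\ b_0+b_1\xi,\ c_0+c_1\xi+c_2\xi^2).
\]
Both $\Ma\circ\delta$ and $\Ca\circ\delta$ have degree at most six. We call $\delta$ \textbf{perfect} if it has twelve simple visible events. If $a_1\neq0$, we call $c_2/a_1^2$ its \textbf{ratio}. Let $\cP$ be the closure of the set of perfect arcs in the space of coefficients. It is invariant under the action of $\R^*$ and under real affine changes of $\xi$.

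\begin{theorem}\label{thm:perfect}
The real points of perfect arcs are dense in $\R^3$. The ratios of perfect arcs are dense in $\R$.
\end{theorem}

We first construct three families in $\cP$. Along the first two,
\begin{equation}\label{eq:W}
4(b^2-a^3)=cW
\end{equation}
for a linear function $W$ of $\xi$. Put $Z=W+3a$. Substituting \eqref{eq:W}, we obtain
\begin{gather}
\Ma=c^2(Z^2-c),\qquad W(Z^2-c)=(Z+a)(Z-2a)^2-4b^2,\label{eq:MW}\\
\Ca=cH,\qquad H=c^2+(4W^2-36aW+6a^2)c+125a^3(4W-3a).\label{eq:CW}
\end{gather}
If $Z=4u^2-a$, the right side of the second identity in \eqref{eq:MW} is $4((4u^3-3au)^2-b^2)$.

\begin{remark}\label{rem:edge}
Suppose that $c$ has a simple real zero $\xi_0$ at which $a>0$ and $WZ\ne0$. Then $\Ma\circ\delta$ has a double zero at $\xi_0$, which is a local minimum. It can be split by changing $c$ alone. Indeed, $b^2-a^3$ and $4b^2-4a^3+3ac=cZ$ both have simple zeros at $\xi_0$. Replace $c$ by $c+\eps e(\xi)$, with $\eps>0$ small. For one sign of $e(\xi_0)$, the zero of the second function moves into the region $b^2<a^3$. At this zero $c>0$, so $\Ma=-c^3<0$. Hence the double zero becomes two simple real zeros. The quintic $\delta(\xi_0)$ is a real rescaling of the one with $P'=5(y-2)^2(y+1)(y+3)$, so both are visible by Lemma~\ref{lem:visible}.
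\end{remark}

\begin{lemma}\label{lem:F1}
For $0<\kappa<2$, the arc $a=b=\xi$, $c=4(\xi-\xi^2)/\kappa$ belongs to $\cP$. It has $W=\kappa a$ and ratio $-4/\kappa$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is generic. By \eqref{eq:MW}, $\Ma$ has a triple zero at $0$, a double zero at $1$, and a simple zero at $4/(4+\kappa(\kappa+3)^2)$. The last one is a positive solution of \eqref{eq:maxwell}, because there $0<4u^2=(\kappa+4)a<6a$.

The function $\Ca$ has a triple zero at $0$ and a simple zero at $1$. Moreover, $H/\xi^4$ is a quadratic polynomial in $c/\xi^2=4(1-\xi)/(\kappa\xi)$ with discriminant $16(\kappa-2)^3(\kappa-12)>0$. This gives two more simple real zeros.

Split the double zero at $1$ by Remark~\ref{rem:edge}, with $e=\pm\xi$. Then add $(t^2a_*,t^3b_*,0)$ to the arc, where $(a_*,b_*)$ is as in Lemma~\ref{lem:lines}(1). For the resulting arc $\delta_t$, the rescaling $t^{-1}\cdot\delta_t(t^4X)$ tends to $(a_*,b_*,c'(0)X)$. So the six events at $0$ become simple and visible. Conclude by Remark~\ref{rem:generic}.
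\end{proof}

\begin{lemma}\label{lem:F2}
For $r>1$, put
\[
a=1+(\tfrac23r^2-1)\xi,\qquad b=1+(2r^3-1)\xi,\qquad W=\tfrac43r^2\xi,
\]
and define $c$ by \eqref{eq:W}. This arc belongs to $\cP$. For $r^2\ne3/2$ its ratio is $3/r^2-2$.
\end{lemma}

\begin{proof}
We may discard finitely many values of $r$, and we assume $a_1\ne0$. We have
\[
\tfrac13r^2c=-a_1^3\xi^2+(b_1^2-3a_1^2)\xi+2b_1-3a_1.
\]
This gives the ratio, which lies in $(-2,1)$. By \eqref{eq:bzero}, $\Ma$ and $\Ca$ have degree six along the arc. The discriminant of the displayed quadratic is $(b_1-a_1)^3(b_1+3a_1)>0$, so $c$ has two real zeros $\xi_1<\xi_2$. Its constant term is positive, and if $a_1<0$ all its coefficients are positive. Hence $\xi_1<0$. At both zeros $b^2=a^3$, and $a>0$ because $a$ and $b$ have no common zero.

\smallskip
\noindent\emph{Step 1: the Maxwell set.}
Substitute $\xi=(u^2-1)/(r^2-1)$. Then $Z=4u^2-a$, $3a-2u^2=1-\xi$, and
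\[
4u^3-3au-b=\frac{2r^2-1}{r^2-1}(u-1)(u-r)(u-u_3),\qquad u_3=-\frac{r(2r-1)}{2r^2-1}\in(-1,0).
\]
By \eqref{eq:MW}, the two zeros of $Z^2-c$ are $1$ and $\xi_3=(u_3^2-1)/(r^2-1)<0$. The solution at $\xi_3$ is positive. At $\xi=1$ we have $D=0$, $Z=5a$, $c=25a^2$ and $2b^2=27a^3$.

\smallskip
\noindent\emph{Step 2: the caustic.}
Write $\Ca=J^2-(25a^2-c)^3$, where $J=2cZ+125a^3-15ac$. At $\xi=1$ both $J$ and $25a^2-c$ vanish, and $J'=5a(Z^2-c)'\ne0$. Thus $H=(\xi-1)^2S$, where $S$ is quadratic and $S(1)>0$. On the other hand $W(\xi_1)<0$, so \eqref{eq:CW} gives $S(\xi_1)<0$. Therefore $S$ has two simple real zeros.

\smallskip
\noindent\emph{Step 3: general position.}
For all but finitely many $r$, neither $Z$ nor $H$ vanishes at $\xi_1$ or $\xi_2$, and the zero of $2b^2-27a^3$ at $1$ is simple. These conditions are algebraic in $r$, so it is enough to check them for $r$ close to $1$. As $r\to1$, we have $\xi_1,\xi_2\to-9$ and $\xi_3\to-1$. So $\xi_1,\xi_2$ are not zeros of $Z^2-c$, and $H$ is negative at both. The derivative of $2b^2-27a^3$ at $1$ tends to $20$.

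\smallskip
\noindent\emph{Step 4: perturbation.}
The only multiple zeros are now the double zeros of $\Ma$ at $\xi_1,\xi_2$ and of $\Ca$ at $1$. Replace $c$ by $c+\eps e$, where $e$ is quadratic. Its values at these three points can be prescribed. Choose the signs of $e(\xi_1)$ and $e(\xi_2)$ by Remark~\ref{rem:edge}.

At $\xi=1$ we have $\partial\Ma/\partial c=3Z^3(2a-Z)\ne0$. So we can choose the sign of $e(1)$ to move the simple zero of $\Ma$ into the region $2b^2<27a^3$. Near this point, $4u^3-3au$ increases with $u$, so this inequality means $D>0$. The quintic at the moved zero then has four distinct real critical points, and $\Ca<0$ there. Hence the double zero of $\Ca$, which was a local minimum, becomes two simple real zeros. Conclude by Remark~\ref{rem:generic}.
\end{proof}

\begin{lemma}\label{lem:F3}
For $\lambda>1$, put
\[
\ell(a)=\lambda(a-\tfrac23)-\tfrac{10}3\quad\text{if }\lambda\le10,
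\qquad
\ell(a)=\lambda(a-1)\quad\text{if }\lambda\ge10.
\]
The arc $a\mapsto(a,\,4-3a,\,(a-4)\ell(a))$ belongs to $\cP$. Its ratio is $\lambda$.
\end{lemma}

\begin{proof}
We may assume $\lambda\neq4,16$. Replace $\ell$ by $\ell-\eps$ with $\eps>0$ small. Regarding $c$ as a function of $a$, we have
\[
c(\tfrac23)>\tfrac{100}9,\qquad c(1)>0,\qquad c(\tfrac43)<\tfrac{64}9,\qquad c(4)=0,\qquad c'(4)>0.
\]

\noindent\emph{The Maxwell set.}
The first equation of \eqref{eq:maxwell} factors as $(u-1)(4(u^2+u+1)-3a)=0$. On the component $u=1$, the equation $c=(4-a)^2$ has the root $a=4$ and another root in $(\frac23,4)$. Both solutions are positive. On the other component all real solutions are positive, and $c-(4u^2-a)^2$ is a quartic in $u$. It is negative at $u=-2$, it is positive at $u=-\frac12$, and it vanishes at $u=1$ with positive derivative. So it has four simple real roots. The solution $(a,u)=(4,1)$ has been counted on both components. Adding a much smaller constant to $c$, at the end of the proof, separates it into two nondegenerate solutions.

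\smallskip
\noindent\emph{The caustic.}
The first equation of \eqref{eq:caustic} gives $a=(2u^3+8)/(9u+6)$. Put
\[
\Psi(u)=c(a)-25a^2+(2u^2-3a)^2.
\]
Then $(9u+6)^2\Psi$ is a polynomial of degree at most six. It does not vanish at $-\frac23$, since $\lambda\ne16$. At $u=-4$ we have $a=4$, $\Psi=0$ and $\Psi'=-2c'(4)<0$.

There is also a point $u_*\in(1,3)$ with $\Psi(u_*)<0$. It suffices to check this for $\eps=0$. If $\lambda\le10$, then $\Psi=-\frac43(\lambda-1)(u-1)^2+O((u-1)^3)$. If $\lambda\ge10$, then $\Psi(2)=0$ and $\Psi'(2)=\frac{15}8(16-\lambda)\ne0$. We obtain the following signs.
\[
\begin{array}{c|cccccc}
u&\text{just above }-4&-2&0&1&u_*&2+\sqrt6\\ \hline
a& &2/3&4/3&2/3& &4\\
\Psi&-&+&-&+&-&+
\end{array}
\]
Together with $u=-4$, this gives six simple real solutions. Conclude by Remark~\ref{rem:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
The ratios in Lemmas~\ref{lem:F1}--\ref{lem:F3} are dense in $(-\infty,-2)$, $(-2,1)$ and $(1,\infty)$, respectively. This proves the second assertion. For the first, fix a generic real point $(a_*,b_*)$. We show that $(a_*,b_*,c)$ lies on an arc of $\cP$ for all but finitely many $c\in\R$.

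If $b_*^2<a_*^3$, the arc $(a_*,b_*,\xi^2-L)$ is perfect for all large $L$, by Lemma~\ref{lem:lines}. So assume $b_*^2>a_*^3$, and use $W=4(b_*^2-a_*^3)/c$ as a coordinate in place of $c$. Let $u_0\ne0$ be the unique real root of $4u^3-3a_*u=b_*$. The corresponding point of the Maxwell set has $W=W_0:=4(u_0^2-a_*)>0$.

The real rescalings of the arcs of Lemma~\ref{lem:F1} cover all $W$ strictly between $0$ and $2a_*$. Rescaling by $1/u_0$ puts $(a_*,b_*)$ on the line $b=4-3a$. It lands in the part $a<1$, since $b^2-a^3=(1-a)(a-4)^2$ on this line. As $\lambda$ goes from $1$ to $\infty$ in Lemma~\ref{lem:F3}, the value of $c$ there goes continuously from $(4-a)^2$ to $+\infty$. So these arcs cover $0<W<W_0$.

Now take $0<k<1$ and $\rho\in\R^*$, and rescale by $k\rho$ the arc of Lemma~\ref{lem:F2} with $r=1/k$. Its projection to the $(a,b)$-plane is the line through $(k^2\rho^2,k^3\rho^3)$ and $(\frac23\rho^2,2\rho^3)$. This line contains $(a_*,b_*)$ exactly when
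\begin{equation}\label{eq:incidence}
(2k^2-\tfrac23k^3)\rho^3-(2-k^3)a_*\rho-(k^2-\tfrac23)b_*=0,
\end{equation}
and in that case the point of the arc over $(a_*,b_*)$ has
\[
W=\frac{4(b_*-k^3\rho^3)}{3\rho(2-k^3)}.
\]
By Sard's theorem, \eqref{eq:incidence} defines a smooth curve near the strip $0\le k\le1$. It meets $\rho=0$ only at $k=\sqrt{2/3}$, and it does so transversely. Follow its two half-branches from this point. Along one of them $W$ starts at $+\infty$, and along the other at $-\infty$. They cannot join, so each of them reaches $k=0$, reaches $k=1$, or has $|\rho|\to\infty$.

At $k=0$ we get $\rho=b_*/(3a_*)$ and $W=2a_*$. At $k=1$ we get $\rho=u_0$ and $W=W_0$. If $|\rho|\to\infty$, then $k\rho$ is bounded by \eqref{eq:incidence}, so $W\to0$. Thus the half-branches cover two rays, which join $+\infty$ and $-\infty$ to points of $\{0,2a_*,W_0\}$. Together with the two intervals found above, they cover $\R\setminus\{0,2a_*,W_0\}$.
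\end{proof}

\section{The case of multiplicity five}\label{sec:five}

We now split every germ $\gamma=(a,b,c)$ through the origin. Lemma~\ref{lem:generic} treats initial parts not contained in $\Sigma$. The next two lemmas treat the initial parts in $\Sigma$ to which \eqref{eq:translate} does not apply.

\begin{lemma}\label{lem:generic}
If $\nu\le1$ and $\gamma_0$ is not contained in $\Sigma$, then $\gamma$ splits.
\end{lemma}

\begin{proof}
Here $I(\gamma)=24\nu$, and this number does not change under small changes of the coefficients of $\gamma_0$. So it is enough to treat a dense set of initial parts. The possible values of $\nu$ are $\frac14,\frac13,\frac12,\frac23,\frac34,1$.

If $\nu\ne\frac12,1$, then $\gamma_0=(0,0,ex^k)$ or $\gamma_0=(0,ex^k,0)$. Choose a real polynomial $p(X)$ with leading term $eX^k$ that takes each value in a large interval at $k$ distinct real points. Substituting $\xi=p(X)$ in the corresponding line of Lemma~\ref{lem:lines} gives a model whose events are all simple and visible.

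If $\nu=\frac12$, then $\gamma_0=(a_1x,0,c_2x^2)$. By Theorem~\ref{thm:perfect}, we may assume that $c_2/a_1^2$ is the ratio of a perfect arc. After a linear change of parameter, this arc is a model.

If $\nu=1$, then $\gamma_0=x\cdot P$. By Theorem~\ref{thm:perfect}, we may assume that $P=\delta(0)$ for a perfect arc $\delta$. The model $X\cdot\delta(1/X)$ has twelve simple visible events other than $0$. The coordinates of the arc $\gamma_t$ of \eqref{eq:model} vanish at $0$ to orders at least $(1,2,2)$. So $0$ is a visible event of multiplicity at least twelve, and all $24$ events are accounted for.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Suppose that $\gamma_0$ is contained in $\Sigma$. If $\nu=\frac12$, or if $\nu=1$ and $\gamma_0=x\cdot P$ with $b(P)=0$ and $a(P)<0$, then $\gamma$ splits.
\end{lemma}

\begin{proof}
By \eqref{eq:bzero}, we can choose the parameter so that $a=x$ in the first case and $a=-x^2$ in the second. In both cases $b=a^2B$ and $c=a^2C$ with $B,C$ holomorphic, and $\kappa=C(0)\in\{1,16,4,-11\}$. If $w^2=a$, then $\gamma=w\cdot(1,wB,C)$. By Lemma~\ref{lem:visible}(1), all real points near $(1,0,\kappa)$ are visible. So for perturbations of $a,B,C$, every real event with $a\ge0$ is visible.

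By \eqref{eq:caustic} and \eqref{eq:maxwell}, the curve $\Sigma\cap\{a=1\}$ near $(1,0,\kappa)$ is the union of the real graphs
\[
c=\varphi_0(b^2)\pm b\,\varphi_1(b^2).
\]
Here $\varphi_1=0$ for $\kappa=1,16$, and $\varphi_1(0)\ne0$ for $\kappa=4,-11$. Put $U=C-\varphi_0(aB^2)$ and $V=B\varphi_1(aB^2)$. Then $U(0)=0$.

\smallskip
\noindent\emph{One graph.}
Up to a unit, $\Delta\circ\gamma=a^{12}U$, and we may perturb $a$ and $U$ freely. If $a=x$, replace the factor $x^N$ of $U$, where $N=\ord U$, by $(x-t)^N$ with $t>0$. If $a=-x^2$, keep $U$ and replace $a$ by $t-x^2$. All events are then real, with $a\ge0$.

\smallskip
\noindent\emph{Two graphs.}
Up to a unit, $\Delta\circ\gamma=a^{12}(U^2-aV^2)$. By the implicit function theorem, we may perturb $a,U,V$ freely. If $a=x$, put $\theta(w)=U(w^2)+wV(w^2)$, so that $U^2-xV^2=\theta(w)\theta(-w)$. Replace the factor $w^N$ of $\theta$, where $N=\ord\theta$, by $(w-t)^N$, and read off the new $U$ and $V$ from the even and odd parts. The events are $0$ and $t^2$.

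If $a=-x^2$, we use the trace map of \cite[Section~3]{PC}. Put $\psi(p)=U(p)+ipV(p)$ and $\overline\psi(p)=U(p)-ipV(p)$, and let $N=\ord\psi$. Then $U^2-aV^2=\psi\overline\psi$ has order $2N$. Set $x=p+q$ and $t=pq$, and define
\[
a_t=4t-x^2,\qquad U_t=U(p)+U(q),\qquad V_t=\frac{pV(p)-qV(q)}{p-q}.
\]
These functions are symmetric in $p,q$. So they are real analytic in $(x,t)$, and they reduce to $a,U,V$ at $t=0$. Since $a_t=-(p-q)^2$,
\[
U_t^2-a_tV_t^2=\bigl(\psi(p)+\overline\psi(q)\bigr)\bigl(\psi(q)+\overline\psi(p)\bigr).
\]
Fix a small $t>0$. The right side is the norm of its first factor under the double covering $\{pq=t\}\to\C$ given by $x$. On the circle $q=\overline p$, this factor equals $2\operatorname{Re}\psi(p)$ and has $2N$ zeros. They account for all zeros of $U_t^2-a_tV_t^2$, with multiplicity. So all events lie in $[-2\sqrt t,2\sqrt t]$, where $a_t\ge0$, and both endpoints are events.
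\end{proof}

\begin{lemma}\label{lem:invisible}
If $\nu=1$ and $\gamma_0=x\cdot P$, where $P$ is not visible and $b(P)\ne0$, then $\gamma$ splits.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:visible}(2), $P$ satisfies \eqref{eq:maxwell} with $u\in\R^*$ and $3a<2u^2$. This $u$ is a simple root of $4u^3-3au=b$. It therefore extends to a real analytic root of order one along $\gamma$, which we take as the parameter $x$. Then
\[
\gamma=x\cdot\bigl(A,\ 4-3A,\ (4-A)^2+\eta\bigr),\qquad A(0)<\tfrac23,\qquad \eta=x^N\eta_1,
\]
where $N\ge1$ and $\eta_1(0)\neq0$. In the plane with coordinates $(A,\eta)$ we have $\Ma=\eta\Ma_1$, and
\begin{equation}\label{eq:restrictions}
\Ma_1(A,0)=3(4-A)^3(3A-4),\qquad \Ca(A,0)=-80(3A-2)^3(A-4)^2(A+2).
\end{equation}
By Lemma~\ref{lem:visible}(2), a real point with $A\ne\frac43$ and $\Ma\ne0$ is visible.

Suppose that $A(0)=-2$. Then $(\Ca,\eta)$ are local coordinates at $(-2,0)$. Keep $\eta$ and move the zero of $\Ca$, with its multiplicity, from $x=0$ to $x=t$. The events are $0$ and $t$, and both are visible.

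Suppose now that $A(0)\ne-2$. Put $A_t=A+t/x$. Let $x_1$ and $x_2$ be the real solutions, of size comparable to $t$, of $A_t=\frac23$ and $A_t=4$. Put
\[
\eta_t=x^{-2}(x-x_1)(x-x_2)^{N+1}\eta_1,\qquad
\gamma_t=x\cdot\bigl(A_t,\ 4-3A_t,\ (4-A_t)^2+\eta_t\bigr).
\]
The arc $\gamma_t$ is holomorphic and tends to $\gamma$, so it has $24+N$ events. Its coordinates vanish at $0$ to orders at least $(1,2,2)$, which gives twelve events. The factor $\eta_t$ gives $N+2$ events at $x_1$ and $x_2$, where all critical points are real.

For $x=tX$, the pair $(A_t,\eta_t)$ tends to $(A(0)+1/X,0)$ locally uniformly on $X\ne0$. So the other ten events are near the zeros of \eqref{eq:restrictions}, and each cluster is invariant under conjugation. The simple zeros near $A=\frac43$ and $A=-2$ are therefore real. Since $N+1\ge2$, both $\Ma_1$ and $\Ca$ vanish at least twice at $x_2$. This leaves a single zero of $\Ma_1$ near $A=4$, which must be real. The point $(\frac23,0)$ is singular on the caustic, so $\Ca$ vanishes at least twice at $x_1$. The remaining zero near $A=\frac23$ is again real.

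The events near $A=4$ and $A=\frac43$ are visible by Lemma~\ref{lem:visible}(1). Those near $A=\frac23$ and $A=-2$, other than $x_1$, have $\Ma\ne0$, so they are visible too.
\end{proof}

\begin{proof}[Proof of Theorem~A(1)]
By Corollaries~\ref{cor:dict} and~\ref{cor:low}, and by induction on $I$, it is enough to split each germ $\gamma$ through the origin for $m=5$. If $\nu>1$, use \eqref{eq:translate}. If $\nu\le1$ and $\gamma_0\not\subset\Sigma$, use Lemma~\ref{lem:generic}.

Otherwise $\nu\in\{\frac12,1\}$, because the $b$-axis and the $c$-axis are not contained in $\Sigma$. Lemma~\ref{lem:symmetric} covers $\nu=\frac12$. Let $\gamma_0=x\cdot P$ with $0\neq P\in\Sigma$. If $P$ is visible, use \eqref{eq:translate}. If it is not visible and $b(P)\ne0$, use Lemma~\ref{lem:invisible}. If it is not visible and $b(P)=0$, then $a(P)<0$, since the four points of \eqref{eq:bzero} with $a=1$ have only real critical points. So Lemma~\ref{lem:symmetric} applies.
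\end{proof}

\section{The case of multiplicity at least six}\label{sec:six}

Let $\cZ\subset\V$ be the set of polynomials with simple critical points and exactly three critical values. Near a polynomial with simple critical points, the critical values modulo a common translation are local coordinates on $\V$, because the Jacobian is a Vandermonde determinant. So $\cZ$ is a complex manifold of dimension two. Its connected components are invariant under $\C^*$.

\begin{definition}\label{def:obstructing}
A polynomial $S\in\V$ is \textbf{chiral} if $\overline S\notin\C^*\cdot S$. A real polynomial $P\in\cZ$ is \textbf{obstructing} if the following hold.
\begin{enumerate}
\item Two of its critical values are each taken at two or more critical points, not all real. The third is taken at a single critical point, which is not $0$.
\item The closure of the connected component $\cZ_P$ of $\cZ$ through $P$ contains a chiral polynomial with exactly two critical values.
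\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:obstruction}
If $P$ is obstructing, no germ with initial part $x\cdot P$ is resolvable.
\end{theorem}

We first extract a polynomial arc from a sequence of M-arcs.

\begin{lemma}\label{lem:limit}
Let $P\in\cZ$ be real and satisfy Definition~\ref{def:obstructing}(1). Suppose that a germ $\gamma$ with initial part $x\cdot P$ is resolvable. Then there is a real polynomial map $G:\C\to\V$ such that:
\begin{enumerate}
\item $X^{-1}\cdot G(X)\to P$ as $X\to\infty$, and $G$ is not of the form $(X-X_0)\cdot P$;
\item $G(X)\in\cZ_P$ for all large $|X|$;
\item $G(X)$ has exactly three critical values for every nonreal $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\emph{Rescaling.}
Let $\gamma_n\to\gamma$ be M-arcs, with coordinates $a_{n,j}(x)=\sum_ia_{n,j,i}x^i$. Choose $j_0$ with $p_{j_0}\ne0$. The derivative of order $j_0-1$ of $a_{j_0}$ has a simple zero at $0$. After real translations of $x$ that tend to zero, we may therefore assume that $a_{n,j_0,j_0-1}=0$. Put
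\[
\rho_n=\max_{i<j}|a_{n,j,i}|^{1/(j-i)},\qquad G_n(X)=\rho_n^{-1}\cdot\gamma_n(\rho_nX).
\]
We have $\rho_n\to0$, and $\rho_n>0$ because an M-arc avoids the origin. A subsequence of $G_n$ converges locally uniformly to a real polynomial map $G$ whose coordinates are $G_j=p_jX^j+(\text{lower terms})$. Some lower coefficient has modulus one, and the coefficient of $X^{j_0-1}$ in $G_{j_0}$ is zero. This proves (1).

\smallskip
\noindent\emph{The coincidences persist.}
Choose a neighborhood $\Omega$ of $P$ on which the critical points $y_k$ and the critical values $v_k$ are holomorphic functions. We take it so small that nonreal critical points stay nonreal, distinct critical values stay distinct, and $\Omega\cap\cZ\subset\cZ_P$. By Cauchy's estimates, for $R$ large and $r$ small,
\[
|a_{n,j}(x)/x^j-p_j|\le C(R^{-1}+r)+o(1)\qquad\text{on }A_n=\{R\rho_n\le|x|\le r\},
\]
with $C$ independent of $n,R,r$. Fix $R$ and $r$ so that $x^{-1}\cdot\gamma_n(x)$ lies in a compact subset of $\Omega$ for $x\in A_n$ and all large $n$.

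Let $k\ne l$ be indices such that $y_k(P)$ is nonreal and $v_k(P)=v_l(P)$. Consider
\[
h_n(x)=(v_k-v_l)\bigl(x^{-1}\cdot\gamma_n(x)\bigr),\qquad x\in A_n.
\]
A zero of $h_n$ would be an event, hence real. It would not be visible, because the critical point $xy_k$ is nonreal. So $h_n$ has no zeros on $A_n$.

On $|x|=r$, the functions $h_n$ converge to $(v_k-v_l)(x^{-1}\cdot\gamma(x))$. This function is holomorphic on $|x|\le r$ and vanishes only at $0$. Hence $h_n$ has positive winding number on every circle in $A_n$ centered at $0$. On the other hand, $h_n(\rho_nX)$ converges on $|X|>R$ to
\[
h(X)=(v_k-v_l)\bigl(X^{-1}\cdot G(X)\bigr),
\]
which is holomorphic at $\infty$ and vanishes there. If $h$ were not identically zero, its winding number on large circles would be negative. So $h\equiv0$. Every coincidence of critical values of $P$ follows from those of this kind. This proves (2).

\smallskip
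\noindent\emph{Nonreal parameters.}
On a closed disk disjoint from $\R$, the arcs $G_n$ have no events. Their critical values are thus bounded holomorphic functions whose differences have no zeros. Pass to a subsequence on which they converge in the open disk. By Hurwitz's theorem, each limiting difference is identically zero or nowhere zero. So the number of critical values of $G(X)$ is locally constant on $\C\setminus\R$. By (2), it is three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that such a germ is resolvable, and take $G$ from Lemma~\ref{lem:limit}. It defines a morphism
\[
\phi:\mathbb P^1\longrightarrow(\V\setminus\{0\})/\C^*
\]
to a weighted projective space. This morphism commutes with conjugation, and $\phi(\infty)=[P]$.

We claim that $\phi$ is not constant. If $\zeta\cdot P=P$, then $y\mapsto\zeta y$ fixes the only critical point that does not share its value. This point is not $0$, so $\zeta=1$. Hence the indices $j$ with $p_j\ne0$ have greatest common divisor one. If $\phi$ were constant, we could write $G(X)=s(X)\cdot P$, where $s$ is a product of integer powers of the monic polynomials $G_j/p_j$. Since $s^j=G_j/p_j$ has degree $j$, the function $s$ would be a monic polynomial of degree one. This contradicts Lemma~\ref{lem:limit}(1).

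The cone $Y\subset\V$ over $\phi(\mathbb P^1)$ is therefore a closed algebraic surface. By Lemma~\ref{lem:limit}(2), it contains a nonempty open subset of the connected surface $\cZ_P$. So it contains $\cZ_P$ and its closure. In particular $[S]=\phi(X_0)$ for some $X_0\in\mathbb P^1$, where $S$ is the chiral polynomial of Definition~\ref{def:obstructing}(2). If $X_0\in\R\cup\{\infty\}$, then $[\overline S]=[S]$, which is false. If $X_0$ is nonreal, then $G(X_0)$ is nonzero and has three critical values, whereas $S$ has two. This contradiction proves the theorem.
\end{proof}

To construct obstructing polynomials, we use two consequences of the Riemann existence theorem \cite[Chapters 1, 2 and 5]{LZ}. First, any motion of the distinct critical values of a polynomial lifts to a continuous family of polynomials with the same monodromy along the transported loops. Second, if $S$ has two critical values, the preimage of the segment joining them is a plane tree. Its edges are the sheets of $S$, and its vertices are the cycles of the two monodromy permutations. An affine change of $y$ preserves this plane tree, and conjugation replaces it by its mirror image.

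\begin{proposition}\label{prop:exists}
There is an obstructing polynomial of every degree $m\ge6$.
\end{proposition}

\begin{proof}
Put $n=m-1\ge5$. Let $T$ be the monic real polynomial defined by $T(z-z^{-1})=z^n+(-z)^{-n}$. It is a Chebyshev polynomial in an imaginary variable. Its critical points are $2i\cos(k\pi/n)$, $1\le k<n$, and its critical values alternate between two numbers $v_1$ and $v_2$. We name them so that $v_1$ is taken at $\lfloor n/2\rfloor$ critical points. Since $n\ge5$, each value is taken at two or more critical points, not all real.

Add $\eps y^m$ to $T$, with $\eps\ne0$ real and small. By the implicit function theorem, there is a unique small correction of degree at most $n-2$ that restores the values at the $n-1$ critical points near those of $T$. By uniqueness, the correction is real. The new polynomial has one more critical point. This point and its value $v_3$ tend to infinity as $\eps\to0$, so it is not the mean of all the critical points. Dividing by $\eps$ and translating $y$, we obtain a real $P\in\cZ$ that satisfies Definition~\ref{def:obstructing}(1). We keep the names $v_1,v_2,v_3$ for its critical values.

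Choose a disk that contains $v_1,v_2$ but not $v_3$. Choose a distinguished system of loops around $v_1,v_2,v_3$, the first two inside this disk, and let $\sigma_1,\sigma_2,\sigma_3$ be the monodromy permutations. They are involutions. Over the disk, $P$ has one component of degree $n$ and one further sheet $s_0$. The $n-1$ transpositions of $\sigma_1$ and $\sigma_2$ connect the $n$ sheets, so they form a path. We can number its sheets so that
\[
\sigma_1=(s_1s_2)(s_3s_4)\cdots,\qquad \sigma_2=(s_2s_3)(s_4s_5)\cdots,\qquad \sigma_3=(s_0s_k)
\]
for some $k$. A full turn of $v_1$ and $v_2$ around each other conjugates $\sigma_1$ and $\sigma_2$ by the $n$-cycle $\sigma_1\sigma_2$ and leaves $\sigma_3$ unchanged. Up to renumbering the sheets, it moves $s_k$ one step along this cycle. So $\cZ_P$ contains a polynomial with $k=2$.

Now move $v_3$ to $v_2$ inside a region bounded by the product of their loops. The polynomials stay bounded in $\V$, by weighted homogeneity and because only $y^m$ has a single critical value. A subsequence converges to a polynomial $S$ with two critical values and monodromy $(\sigma_1,\sigma_2\sigma_3)$. Its tree has one trivalent vertex, given by the $3$-cycle on $\{s_0,s_2,s_3\}$. The three legs consist of the edges
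\[
s_0;\qquad s_2,s_1;\qquad s_3,\dots,s_n.
\]
Their lengths $1$, $2$ and $m-3$ are distinct. A reflection reverses their cyclic order, so $S$ is chiral.
\end{proof}

\begin{proof}[Proof of Theorem~A(2)]
Let $p_j$ be the coefficients of an obstructing polynomial $P$. By Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:dict}, no finitely determined germ with $a_j=p_jx^j+O(x^{j+1})$ has an M-deformation. One such germ is
\[
(x,y)\longmapsto\bigl(x,\ x^mP(y/x)+x^my\bigr).
\]
Indeed, its arc is $x\cdot(P+xy)$. If $y_k$ are the critical points of $P$, the critical values of $P+xy$ are $P(y_k)+xy_k+O(x^2)$. They are distinct for small $x\ne0$, so the germ is finitely determined.
\end{proof}

\section{An example of multiplicity six}\label{sec:example}

For $m=6$, the hypotheses of Theorem~\ref{thm:obstruction} can be checked directly, without monodromy.

\begin{example}
Define $P_\tau$, up to a constant, by
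\[
P_\tau'=6(y-1)K_\tau,\qquad K_\tau=(y^2+75\tau^2-12\tau)^2-12\tau(y+5\tau)^2.
\]
After the substitution $y\mapsto y+\frac15$, it belongs to $\V$. The polynomial $P_{-1}$ is obstructing.
\end{example}

To see this, put $\mu^2=3\tau$. Then $K_\tau=Q_\mu Q_{-\mu}$, where
\[
Q_\mu=(y-\mu)^2-D_\mu,\qquad D_\mu=\tfrac53\mu^2(1-\mu)(3+5\mu).
\]
Since $4\mu^2-D_{-\mu}=\frac13\mu^2(5\mu+3)(5\mu-1)$, we have
\[
5(4\mu^2-D_{-\mu})(\mu-1)+D_\mu(5\mu-1)=0.
\]
By \eqref{eq:integral}, $P_\tau$ takes the same value at the two roots of $Q_\mu$. The same holds for $Q_{-\mu}$. The roots of $K_\tau$ are distinct unless $\tau\in\{0,\frac13,\frac3{25}\}$. When they are distinct, the two values differ, because a sextic cannot have four double roots.

For $\tau=-1$, the polynomial $K_{-1}=(y^2+87)^2+12(y-5)^2$ has no real roots. The two values are conjugate and distinct, so they differ from the real value $P_{-1}(1)$. The critical point $1$ is not the mean $\frac15$ of the critical points. This is condition (1) of Definition~\ref{def:obstructing}.

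All but finitely many $P_\tau$ lie in $\cZ$. So they lie in the component of $P_{-1}$, and the remaining ones lie in its closure. Now
\[
K_\tau(1)=(3\tau-1)(1875\tau^3-75\tau^2+33\tau-1).
\]
The cubic factor is strictly increasing on $\R$, so it has a nonreal root $\tau_0$. The polynomial $S=P_{\tau_0}$ has two critical values and one double critical point $e=1$. Its four distinct critical points form two pairs with equal values, whose midpoints are $\mu_\pm=\pm\mu$. The number
\[
\frac{(\mu_+-\mu_-)^2}{3(2e-\mu_+-\mu_-)^2}=\tau_0
\]
is invariant under affine changes of $y$. It is not real, so $S$ is chiral. This is condition (2).

After the shear $y\mapsto y+x/5$ and the subtraction of a function of $x$ from its second component, the germ \eqref{eq:example} is the one attached to $P_{-1}$ in the proof of Theorem~A(2). Hence it is finitely determined and has no M-deformation.

\end{document}
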